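\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bsxi}{\boldsymbol{\xi}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ii}{\mathrm{i}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf\Large Sharp Berry--Esseen and $L^1$ bounds for positively associated random variables, with applications to lattice models and particle systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We obtain bounds of optimal order, in both the $L^1$ and Kolmogorov metrics, for the normal approximation of sums of positively associated random variables. For a bounded, nondegenerate field on $\mathbb{Z}^d$ whose covariances are dominated by a summable nonincreasing function $R$ of the distance, we determine the exact worst case rate for every $R$. The classical rate holds for the whole class if and only if $\sum_x |x|^dR(|x|)<\infty$. A version for unbounded variables removes the logarithmic factors from the bounds of Birkel and Bulinski under moments of order $3+\epsilon$, and replaces exponential covariance decay by polynomial decay. Applications are given to the Ising and voter models, bond percolation and the contact process.

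These results come from a general inequality that sharpens one of Goldstein and Wiroonsri. In its simplest form, if $\xi_1,\ldots,\xi_m$ are positively associated, have mean zero, are bounded by $B$ and have a sum $W$ of variance one, then both distances from $W$ to the standard normal are at most
\[
256\sum_{i=1}^m\sum_{k=1}^m\sigma_{i,(k)}\min\{1,kB\},
\]
where $\sigma_{i,(k)}$ is the $k$th largest entry in row $i$ of the covariance matrix. The main step is a two sided stochastic comparison between $W$ and its zero bias transform.
\end{abstract}

\section{Introduction}

We determine how fast a sum of positively associated variables approaches the normal in terms of its covariances, and apply the answer to four models from statistical physics and particle systems. For real random variables $X$ and $Y$ with distribution functions $F_X$ and $F_Y$, the $L^1$ and Kolmogorov distances are
\[
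d_1(X,Y)=\int_{-\infty}^\infty|F_X(t)-F_Y(t)|\,dt\quad\mbox{and}\quad d_K(X,Y)=\sup_{t}|F_X(t)-F_Y(t)|.
\]
Throughout, $Z$ is standard normal with distribution function $\Phi$, and
\[
\D(W)=\max\{d_1(W,Z),d_K(W,Z)\}.
\]
We write $[m]=\{1,\ldots,m\}$ and $a\wedge b=\min\{a,b\}$, and $|x|$ is the supremum norm of $x\in\mathbb{Z}^d$. The letters $C$ and $c$ denote positive constants that need not be the same at each occurrence.

Following \cite{EPW67}, a vector $\bsxi=(\xi_1,\ldots,\xi_m)$ is \emph{positively associated} if $\Cov(F(\bsxi),G(\bsxi))\ge0$ for all coordinatewise nondecreasing $F$ and $G$ for which the covariance exists. An infinite family has the property if each finite subfamily does. Independent variables are positively associated, and the property survives nondecreasing maps, limits in distribution, and the replacement of $\bsxi$ by $-\bsxi$.

Newman \cite{New80} proved that a strictly stationary, positively associated field with summable covariances satisfies the central limit theorem. For sequences with exponentially decaying covariances, Birkel \cite{Bir88} obtained the Kolmogorov rate $n^{-1/2}\log^2n$ under third moments and $n^{-1/2}\log n$ under moments of order $3+\epsilon$. Bulinski extended the latter to fields.

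\begin{theorem}[\cite{Bul95}]\label{thm:bul}
Let $\{X_j:j\in\mathbb{Z}^d\}$ be positively associated, with mean zero and uniformly bounded moments of order $3+\epsilon$, and suppose that $\sup_i\sum_{j:|i-j|\ge r}\Cov(X_i,X_j)$ decays exponentially in $r$. Then for finite $V\subset\mathbb{Z}^d$, with $S=\sum_{j\in V}X_j$ and $\sigma^2=\Var(S)>0$,
\[
d_K(S/\sigma,Z)\le C|V|\sigma^{-3}\log^d(|V|+1).
\]
\end{theorem}

For sequences whose covariances decay like a power, Louhichi \cite{Lou01} obtained rates in the Kolmogorov and Dudley distances by adapting Rio's version \cite{Rio96} of the Lindeberg method. The work closest to ours is that of Goldstein and Wiroonsri, who used Stein's method to prove the following inequality. Here and below, $\sigma_{ij}=\Cov(\xi_i,\xi_j)$.

\begin{theorem}[\cite{GW16}]\label{thm:gw}
If $\bsxi$ is positively associated with mean zero, $|\xi_i|\le B$ for all $i$, and $W=\sum_i\xi_i$ has variance one, then
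\[
d_1(W,Z)\le5B+\sqrt{8/\pi}\sum_{i\ne j}\sigma_{ij}.
\]
\end{theorem}

Applied to blocks, Theorem \ref{thm:gw} gives the rate $n^{-d/(2d+2)}$ for a cube of side $n$ under exponential decay, whereas the rate for independent variables is $n^{-d/2}$. The latter rate has been reached in various regimes of the Ising model by arguments that use more of its structure; see \cite{FMN17,GP26}, and \cite{LSXX26} for long range models. Jirak \cite{Jir26} has found sharp conditions for the classical rate for functions of an i.i.d.\ sequence, in terms of coupling coefficients. To our knowledge, the classical Kolmogorov rate has not previously been derived from association and covariance decay alone, even for bounded sequences with exponential decay.

Theorem \ref{thm:gw} charges each off diagonal covariance in full. Our bound charges $\sigma_{ij}$ only in proportion to the total size of the summands that are as close to $i$ as $j$ is. Given positive numbers $b_1,\ldots,b_m$, call a symmetric array $\rho_{ij}\in(0,\infty]$, $i,j\in[m]$, \emph{admissible} if
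\begin{equation}\label{adm}
\sum_{j:\rho_{ij}\le r}b_j\le r\quad\mbox{for all $i\in[m]$ and $0<r<\infty$.}
\end{equation}
No triangle inequality is required. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\bsxi$ be positively associated with mean zero and $|\xi_i|\le b_i$, and suppose that $W=\sum_i\xi_i$ has variance one. Then for every admissible array,
\begin{equation}\label{Lambda}
d_1(W,Z)\le14\Lambda\quad\mbox{and}\quad d_K(W,Z)\le128\Lambda,\quad\mbox{where}\quad\Lambda=\sum_{i,j=1}^m\sigma_{ij}(1\wedge\rho_{ij}).
\end{equation}
\end{theorem}

When $b_i=B$, the choice $\rho_{ii}=B$ and $\rho_{ij}=\infty$ for $i\ne j$ gives $\Lambda\le B+\sum_{i\ne j}\sigma_{ij}$. This recovers Theorem \ref{thm:gw} up to the values of the constants, which we have not optimized, and extends it to the Kolmogorov metric. Alternatively, let $\pi_i(j)$ be the position of $j$ when row $i$ of the covariance matrix is sorted in decreasing order, with ties broken arbitrarily. The array $\rho_{ij}=B\max\{\pi_i(j),\pi_j(i)\}$ is admissible, and $\Lambda\le2\sum_{i,j}\sigma_{ij}(1\wedge B\pi_i(j))$. This is the bound in the abstract.

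Boundedness can be dropped. We use the convention $0\cdot\infty=0$.

\begin{theorem}\label{thm:unb}
Let $\bsxi$ be positively associated with mean zero and finite variances, and suppose that $W=\sum_i\xi_i$ has variance one. Let $n_{ij}$ be a symmetric array of positive integers with $|\{j:n_{ij}\le k\}|\le k$ for all $i$ and $k$. Let $0\le M_1\le M_2\le\cdots\le\infty$, and put $\nu(x)=|\{k\ge1:M_k<x\}|$. Then $\D(W)\le C(\Lambda_1+\Lambda_2)$, where $C$ is absolute and
\[
\Lambda_1=\sum_{i,j=1}^m\sigma_{ij}\big(1\wedge n_{ij}M_{n_{ij}}\big),\qquad
\Lambda_2=\sum_{i=1}^m\E\Big[\xi_i^2\,\nu(|\xi_i|)\big(1\wedge|\xi_i|\nu(|\xi_i|)\big)\Big].
\]
\end{theorem}

For independent summands, taking $n_{ii}=1$, $M_1=0$ and $M_2=\infty$ gives $C\sum_i\E[\xi_i^2(1\wedge|\xi_i|)]$, the truncated form of the Berry--Esseen theorem \cite{Fel68}.

There is also a multidimensional version. Unlike Theorem 1.4 of \cite{GW16}, it allows a singular covariance matrix and does not need different coordinates to be nearly uncorrelated.

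\begin{theorem}\label{thm:multi}
Let $\bsxi$ be positively associated with mean zero and $|\xi_i|\le b_i$, and let $\Lambda$ be defined by \eqref{Lambda} for an admissible array. Let $\mathbf{e}_1,\ldots,\mathbf{e}_m$ be standard basis vectors of $\mathbb{R}^p$, with repetitions allowed, and let $\mathbf{S}=\sum_i\xi_i\mathbf{e}_i$ have covariance matrix $\Sigma$. If $h\in C^3(\mathbb{R}^p)$ and its partial derivatives of orders up to three are bounded by one, then, with $\mathbf{Z}$ standard normal in $\mathbb{R}^p$,
\[
|\E h(\mathbf{S})-\E h(\Sigma^{1/2}\mathbf{Z})|\le\tfrac73\Lambda.
\]
\end{theorem}

As in \cite{GW16}, we combine Stein's method with Newman's covariance inequality. The device of deleting the neighborhoods of both members of a pair comes from the theory of local dependence \cite{BKR89}; here the neighborhoods grow with the distance between the two. For the Kolmogorov metric the covariance inequality is not enough, as the test functions have jumps. The new ingredient is Lemma \ref{lem:sandwich}, in which the error terms have a sign by association and need not be estimated. It places the zero bias transform of $W$ stochastically between $W-T$ and $W+T$, for an explicit $T$ independent of $W$. Stochastic orders were used in Stein's method for discrete approximations in \cite{DLU12}, and Kolmogorov bounds from bounded zero bias couplings can be found in \cite[Chapter 5]{CGS11}.

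In Section \ref{sec:fields} we specialize these theorems to random fields and show that the resulting rates cannot be improved. Sections \ref{sec:ising}--\ref{sec:contact} treat the four models. Theorems \ref{thm:main}, \ref{thm:unb} and \ref{thm:multi} are proved in Section \ref{sec:proofs}, which does not depend on Section \ref{sec:app}.

\section{Applications}\label{sec:app}

\subsection{Positively associated fields with summable covariances}\label{sec:fields}

For $i,j\in\mathbb{Z}^d$ put $n_{ij}=(2|i-j|+1)^d$. This is the number of sites within distance $|i-j|$ of $i$, so $|\{j:n_{ij}\le r\}|\le r$ for all $r>0$.

\begin{theorem}\label{thm:field}
Let $V\subset\mathbb{Z}^d$ be finite and let $\{X_j:j\in V\}$ be positively associated with mean zero and finite variances. Put $S=\sum_jX_j$ and assume $\sigma^2=\Var(S)>0$. All sums below are over $V$.

\noindent{\rm(a)} If $|X_j|\le K$ for all $j$, then
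\[
\D(S/\sigma)\le\frac{128}{\sigma^2}\sum_{i,j}\Cov(X_i,X_j)\Big(1\wedge\frac{Kn_{ij}}{\sigma}\Big).
\]
{\rm(b)} For every $\alpha>3$, with $C$ absolute,
\[
\D(S/\sigma)\le\frac{C}{\sigma^3}\Big(\sum_{i,j}n_{ij}^{(\alpha-1)/(\alpha-3)}\Cov(X_i,X_j)+\sum_i\E|X_i|^\alpha\Big).
\]
{\rm(c)} For every $\lambda>0$, with $C$ depending only on $d$ and $\lambda$,
\[
\D(S/\sigma)\le\frac{C}{\sigma^3}\Big(\sum_{i,j}e^{\lambda|i-j|}\Cov(X_i,X_j)+\sum_i\E\big[|X_i|^3\log^{2d}(e+|X_i|)\big]\Big).
\]
\end{theorem}

\begin{proof}
Let $\xi_i=X_i/\sigma$. Part (a) is Theorem \ref{thm:main} with $b_i=K/\sigma$ and $\rho_{ij}=Kn_{ij}/\sigma$. For the other parts use Theorem \ref{thm:unb} together with $1\wedge x\le x$. In (b) take $M_k=k^{2/(\alpha-3)}/\sigma$, so that $\nu(|\xi_i|)^2\le|X_i|^{\alpha-3}$. In (c) take $M_k=\exp(\lambda k^{1/d}/4)/\sigma$, so that $\nu(|\xi_i|)\le C\log^d(e+|X_i|)$ and $n_{ij}M_{n_{ij}}\le Ce^{\lambda|i-j|}/\sigma$.
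\end{proof}

By (b), the logarithm in Theorem \ref{thm:bul} can be deleted. Moreover, if the moments of order $\alpha>3$ are uniformly bounded, then $\D(S/\sigma)\le C|V|\sigma^{-3}$ as soon as
\begin{equation}\label{beta}
\Cov(X_i,X_j)\le C(1+|i-j|)^{-\beta}\quad\mbox{for some}\quad\beta>\frac{2d(\alpha-2)}{\alpha-3}.
\end{equation}

For bounded fields we can identify the exact rate under any summable decay. Let $R:\{0,1,\ldots\}\to[0,\infty)$ be nonincreasing with $0<\chi:=\sum_{x\in\mathbb{Z}^d}R(|x|)<\infty$, and define
\[
\delta_n=\sum_{x\in\mathbb{Z}^d:|x|<n}R(|x|)\Big(1\wedge\frac{(2|x|+1)^d}{n^{d/2}}\Big).
\]
By dominated convergence $\delta_n\to0$. Let $W_n$ be the sum of a field over $[n]^d$, standardized to have mean zero and variance one.

\begin{theorem}\label{thm:exact}
{\rm(i)} Let $\{X_x:x\in[n]^d\}$ be positively associated, with $|X_x-\E X_x|\le K$, $\Var(X_x)\ge v>0$ and $\Cov(X_x,X_y)\le R(|x-y|)$. Then $\D(W_n)\le C\delta_n$, where $C$ depends only on $K$ and $v$.

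\noindent{\rm(ii)} There is a nondegenerate, strictly stationary, positively associated $\{0,1\}$ valued field on $\mathbb{Z}^d$ with $\Cov(X_x,X_y)\le R(|x-y|)$ such that, for some $c>0$ and all large $n$,
\[
d_1(W_n,Z)\ge c\delta_n\quad\mbox{and}\quad d_K(W_n,Z)\ge c\delta_n.
\]
\end{theorem}

By monotone convergence, $\delta_n=O(n^{-d/2})$ if and only if $\sum_x|x|^dR(|x|)<\infty$. When $R(r)$ is a multiple of $(1+r)^{-\beta}$, the order of $\delta_n$ is
\begin{equation}\label{rates}
n^{-d/2}\ \mbox{ if }\beta>2d,\qquad n^{-d/2}\log n\ \mbox{ if }\beta=2d,\qquad n^{-(\beta-d)/2}\ \mbox{ if }d<\beta<2d.
\end{equation}

The lower bound uses the following elementary fact.

\begin{lemma}\label{lem:lattice}
If $S$ is integer valued with variance $\sigma^2\ge1$, then both distances between $(S-\E S)/\sigma$ and $Z$ are at least $c/\sigma$, with $c$ absolute.
\end{lemma}

\begin{proof}
The distribution function of $(S-\E S)/\sigma$ is constant on each of at least $\sigma$ disjoint subintervals of $[-2,2]$ of length $1/\sigma$. Since $\Phi'$ is bounded below on $[-2,2]$, on each subinterval the absolute difference from $\Phi$ has supremum at least $c/\sigma$ and integral at least $c/\sigma^2$.
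\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Write $V=[n]^d$ and $N=n^d$, and let $\sigma^2$ be the variance of the sum over $V$. In (i), association gives $\sigma^2\ge vN$, and the claim follows from Theorem \ref{thm:field}(a).

For (ii) we take the vacant set of a Boolean model. Constants may now depend on $R$ and $d$. Independently for every $\ell\ge1$ and every lattice cube of side $\ell$, declare the cube present with probability $1-e^{-\lambda_\ell}$, where $\lambda_\ell=(R(\ell-1)-R(\ell))/\ell^d$. We call $\lambda_\ell$ the weight of the cube. The cubes that contain a given site and have side greater than $r$ have total weight $R(r)$.

Let $X_x$ be the indicator that no present cube contains $x$. This field is strictly stationary and positively associated, with mean $q=e^{-R(0)}\in(0,1)$. The total weight $\lambda_{xy}$ of the cubes containing both $x$ and $y$ is at most $R(|x-y|)$, so
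\begin{equation}\label{covbool}
\Cov(X_x,X_y)=P(X_x=X_y=1)(1-e^{-\lambda_{xy}})\le R(|x-y|).
\end{equation}
In particular $q(1-q)N\le\sigma^2\le\chi N$.

We first size bias. For $x\in V$, let $K_x$ be the set of sites of $V$ covered by the present cubes that contain $x$, and let $X^x$ be the field built from the cubes that do not contain $x$. Then $X^x$ is independent of $K_x$, is positively associated, has means at least $q$, and obeys the covariance bound in \eqref{covbool}. Also $\E|K_x|\le\sum_y\lambda_{xy}\le\chi$. With $W=W_n$, put
\[
W^x=\frac1\sigma\sum_{y\in V}(X^x_y-q)\quad\mbox{and}\quad\Delta_x=W^x-W=\frac1\sigma\sum_{y\in K_x}X^x_y.
\]
Since $X_x=\mathbf{1}(K_x=\emptyset)$, we have $\E[X_xg(W)]=q\E g(W^x)$ for any $g$, and hence
\begin{equation}\label{sizebias}
\E[Wg(W)]=\frac q\sigma\sum_{x\in V}\E[g(W^x)-g(W)].
\end{equation}
The case $g(w)=w$ shows that $(q/\sigma)\sum_x\E\Delta_x=1$.

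Next, in the spirit of \cite{Tik80}, we take $g(w)=e^{\ii tw}$ with $t\in[1/2,1]$, so that $g(W^x)-g(W)=e^{\ii tW^x}(1-e^{-\ii t\Delta_x})$. Given $K_x$, Lemma \ref{lem:cov} applied to real and imaginary parts bounds the covariance of these two factors by $4\chi|K_x|/\sigma^2$. With $\varphi(t)=\E e^{\ii tW}$, both $|\E e^{\ii tW^x}-\varphi(t)|$ and $\E|1-e^{-\ii t\Delta_x}|$ are at most $\E\Delta_x\le\chi/\sigma$. Thus
\[
\big|\E[e^{\ii tW^x}-e^{\ii tW}]-\varphi(t)\E[1-e^{-\ii t\Delta_x}]\big|\le5\chi^2/\sigma^2,
\]
and \eqref{sizebias} gives, uniformly in $t\in[1/2,1]$,
\begin{equation}\label{cf}
\E[(W-\ii t)e^{\ii tW}]=\varphi(t)\mu(t)+O(N^{-1/2}),\quad\mbox{where}\quad\mu(t)=\frac q\sigma\sum_{x\in V}\E[1-e^{-\ii t\Delta_x}-\ii t\Delta_x].
\end{equation}

Let $\psi(u)=u^2/(1+u)$. On $[0,\infty)$ this function is convex and increasing, and $\psi(au)\ge a^2\psi(u)$ for $0\le a\le1$. For $u\ge0$ we have $|1-e^{-\ii u}-\ii u|\le C\psi(u)$ and
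\[
\mathrm{Re}\big[(1+\ii)(1-e^{-\ii u}-\ii u)\big]=(1-\cos u)+(u-\sin u)\ge c\psi(u).
\]
So, with $\Theta=(q/\sigma)\sum_x\E\psi(\Delta_x)$, we have $|\mu(t)|\le C\Theta$ and $\mathrm{Re}[(1+\ii)\mu(t)]\ge c\Theta$ on $[1/2,1]$. By (i), $\varphi(t)\to e^{-t^2/2}$ uniformly there. Fix a smooth probability density $\kappa$ supported in $[1/2,1]$ and define the Schwartz function
\[
h(w)=\mathrm{Re}\Big[(1+\ii)\int\kappa(t)(w-\ii t)e^{\ii tw}\,dt\Big].
\]
Then $\E h(Z)=0$, while \eqref{cf} yields $\E h(W)\ge c\Theta-CN^{-1/2}$ for large $n$. As $\E h(W)-\E h(Z)=\int h'(\Phi-F_W)$ and $h'$ is bounded and integrable, we obtain
\begin{equation}\label{low}
d_1(W,Z)\wedge d_K(W,Z)\ge c\Theta-CN^{-1/2}.
\end{equation}

It remains to bound $\Theta$ from below. Let $L_x$ be the largest side of a present cube containing $x$, or zero if there is none. Then $P(L_x>r)=1-e^{-R(r)}\ge qR(r)$. At least $cN$ sites $x$ have all coordinates in $[n/4,3n/4]$, and for these $|K_x|\ge4^{-d}(L_x\wedge n)^d$. Jensen's inequality, conditionally on $K_x$, gives for such $x$
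\[
\E\psi(\Delta_x)\ge\E\psi(q|K_x|/\sigma)\ge c\,\E\psi\big((L_x\wedge n)^d/\sqrt N\big).
\]
For every integer $\ell\ge0$,
\[
\sum_{|y|<\ell}\Big(1\wedge\frac{(2|y|+1)^d}{\sqrt N}\Big)\le(2\ell)^d\Big(1\wedge\frac{(2\ell)^d}{\sqrt N}\Big)\le C\sqrt N\,\psi(\ell^d/\sqrt N).
\]
With $\ell=L_x\wedge n$, the left side has expectation at least $q\delta_n$. Hence $\E\psi(\Delta_x)\ge c\delta_n/\sqrt N$ for these sites, and $\Theta\ge c\delta_n$. By Lemma \ref{lem:lattice} the left side of \eqref{low} is also at least $cN^{-1/2}$. A suitable convex combination of the two lower bounds completes the proof.
\end{proof}

\begin{remark}\label{rem:moments}
Neither the threshold in \eqref{beta} nor the power $2d$ in Theorem \ref{thm:field}(c) can be lowered, if the constant is to depend only on the moment and covariance bounds. To see this, tile $\mathbb{Z}^d$ by cubes $Q$ of a large side $\ell$. For $x\in Q$ let $X_x=Y_x+H(\zeta_Q-\epsilon)$, where the $Y_x$ are fair signs, the $\zeta_Q$ are Bernoulli variables with mean $\epsilon\le1/4$, and all are independent. The field is positively associated, and covariances between distinct sites are at most $H^2\epsilon$ and vanish at distance $\ell$ or more.

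The sums over the cubes are i.i.d. If $\ell^dH^2\epsilon\le1$, they have variance in $[\ell^d,2\ell^d]$ and third moment at least $c\ell^{3d}H^3\epsilon$. For the standardized sum of $k$ i.i.d.\ variables with skewness $\gamma$, Esseen \cite{Ess56} showed that $\liminf\sqrt k\,d_K\ge|\gamma|/(6\sqrt{2\pi})$. So along multiples $n$ of $\ell$,
\[
\liminf_{n\to\infty}n^{d/2}d_K(W_n,Z)\ge c\,\ell^{2d}H^3\epsilon.
\]
If $d<\beta<2d(\alpha-2)/(\alpha-3)$, take $H=\ell^{\beta/(\alpha-2)}$ and $\epsilon=H^{-\alpha}$. The moments of order $\alpha$ and the covariance bound in \eqref{beta} are then uniform in $\ell$, while the right side tends to infinity with $\ell$. For a logarithmic power $0\le a<2d$ in (c), take $H=e^{2\lambda\ell}$ and $\epsilon=H^{-3}\ell^{-a}$, with the same effect.
\end{remark}

\begin{remark}
Let $V_1,\ldots,V_p$ be sets of at most $N$ sites each, overlapping in any way, and let $\mathbf{S}$ be $N^{-1/2}$ times the vector of sums over these sets. Suppose the field is positively associated with mean zero, is bounded by $K$, and has covariances dominated by $R$. Index the summands by pairs $(j,a)$ with $j\in V_a$ and use the array $pKn_{ij}/\sqrt N$. Theorem \ref{thm:multi} then gives the bound $\frac73p^3KN^{-1/2}\sum_x(2|x|+1)^dR(|x|)$, with no separation condition on the sets.
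\end{remark}

\subsection{The Ising and percolation models}\label{sec:ising}

Consider the infinite volume nearest neighbor ferromagnetic Ising model on $\mathbb{Z}^d$, either with nonzero external field or with zero field above the critical temperature, and let $X_x$ be the spin at $x$. Alternatively, consider bond percolation on $\mathbb{Z}^d$, $d\ge2$, with parameter strictly between the critical value and one, and let $X_x$ indicate that $x$ lies in an infinite cluster. These fields are bounded, nondegenerate, stationary and positively associated, and their covariances decay exponentially; references are collected in \cite[Section 2.2]{GW16}. The same holds for the plus and minus phases of the Ising model below the critical temperature in $d\ge3$, where exponential decay was proved in \cite{DGR20}.

\begin{corollary}
For each of these fields there are $c,C>0$ such that, for all sufficiently large finite $V\subset\mathbb{Z}^d$, both distances between the standardized sum over $V$ and $Z$ lie in $[c|V|^{-1/2},C|V|^{-1/2}]$.
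\end{corollary}

\begin{proof}
The variance of the sum is of order $|V|$. Apply Theorem \ref{thm:field}(a) and Lemma \ref{lem:lattice}.
\end{proof}

For a cube of side $n$ the rate is $n^{-d/2}$, in place of $n^{-d/(2d+2)}$ in \cite{GW16}. As noted in the Introduction, the Kolmogorov upper bound was already known in several regimes of the Ising model.

\subsection{The voter model}

Let $\eta_u$ be the nearest neighbor voter model on $\mathbb{Z}^d$, started from independent Bernoulli variables with mean $\theta\in(0,1)$. Let $W_s^t$ be the standardized version of the occupation time $\int_s^{s+t}\eta_u(0)\,du$. In \cite{GW16}, an $L^1$ rate of $t^{-1/4}$ is obtained for $d\ge7$.

\begin{corollary}\label{cor:voter}
There is $C=C(d,\theta)$ such that, for all $s\ge0$ and $t\ge2$,
\[
\D(W_s^t)\le C\begin{cases}t^{-1/2}&d\ge7,\\ t^{-1/2}\log t&d=6,\\ t^{-1/4}&d=5.\end{cases}
\]
\end{corollary}

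\begin{proof}
Cut $(s,s+t]$ into $n=\lceil t\rceil$ intervals of equal length, which lies in $[1/2,1]$, and let $X_1,\ldots,X_n$ be the occupation times of these intervals. They are positively associated \cite{CG84}. By \cite{CG83}, as restated in \cite[Section 2.3]{GW16},
\[
\Cov(\eta_u(0),\eta_v(0))=\theta(1-\theta)P(L_{u+v}>v-u)\quad\mbox{for }0\le u\le v,
\]
where $L_r$ is the last time in $[0,r]$ at which a rate one simple random walk $Y$, started at the origin, is at the origin. For $u>0$ this probability is at least $e^{-(v-u)}$, the chance of no jump by time $v-u$. So $\Var(X_i)\ge c$. As a visit to the origin has mean duration one, the probability is at most
\[
\int_{v-u}^\infty P(Y_r=0)\,dr\le C(1+v-u)^{1-d/2}.
\]
Hence $\Cov(X_i,X_j)\le C(1+|i-j|)^{1-d/2}$. Now apply Theorem \ref{thm:exact}(i) and \eqref{rates} in dimension one, with $\beta=d/2-1$.
\end{proof}

In dimensions five and six these are the best rates that association and the covariance bound alone can give. We do not claim that they are the true rates for the voter model.

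\subsection{The contact process}\label{sec:contact}

Let $\zeta(u)$ be the supercritical contact process on $\mathbb{Z}$, started from its upper invariant measure, and let $f$ be a nonconstant increasing function of finitely many sites. Let $W_{s,f}^t$ be the standardized version of $\int_s^{s+t}f(\zeta(u))\,du$. The $L^1$ rate in \cite{GW16} is again $t^{-1/4}$.

\begin{corollary}
There is $C$, depending on $f$ and the infection rate, such that $\D(W_{s,f}^t)\le Ct^{-1/2}$ for all $s\ge0$ and $t\ge1$.
\end{corollary}

\begin{proof}
By \cite{Sch86} and \cite[Section 2.4]{GW16}, the process $f(\zeta(u))$ is bounded and stationary with exponentially decaying covariances, and its integrals over intervals are positively associated and have positive variance. Divide $(s,s+t]$ as in the proof of Corollary \ref{cor:voter}. Covariances being nonnegative, each piece has variance at least that of the integral over $(0,1/2]$. Theorem \ref{thm:exact}(i) applies.
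\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

When $|\xi_i|\le b_i$ we consider functions on the box $\mathcal{B}=\prod_i[-b_i,b_i]$. A nondecreasing function on $\mathcal{B}$ extends to one on $\mathbb{R}^m$ by truncating the coordinates, so association applies to it. We begin with Newman's covariance inequality \cite{New80} in its Lipschitz form; see also \cite{BS07}.

\begin{lemma}\label{lem:cov}
Let $\bsxi$ be positively associated with values in $\mathcal{B}$. If $F,G:\mathcal{B}\to\mathbb{R}$ are Lipschitz in the $k$th coordinate with constants $a_k$ and $a_k'$ respectively, then
\[
|\Cov(F(\bsxi),G(\bsxi))|\le\sum_{k,l}a_ka_l'\sigma_{kl}.
\]
\end{lemma}

\begin{proof}
With $A(x)=\sum_ka_kx_k$ and $A'(x)=\sum_ka'_kx_k$, the functions $A\pm F$ and $A'\pm G$ are nondecreasing. Adding $\Cov(A+F,A'-G)\ge0$ to $\Cov(A-F,A'+G)\ge0$ gives $\Cov(F,G)\le\Cov(A,A')$. Now replace $G$ by $-G$.
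\end{proof}

Fix an admissible array. For each pair with $\rho_{ij}<\infty$ let
\[
J_{ij}=\{k\in[m]:\rho_{ik}>\rho_{ij}\mbox{ and }\rho_{jk}>\rho_{ij}\}.
\]
Symmetry and \eqref{adm} give
\begin{equation}\label{Jfacts}
J_{ij}=J_{ji},\qquad i,j\notin J_{ij},\qquad\sum_{k\notin J_{ij}}b_k\le2\rho_{ij}.
\end{equation}
The next lemma handles smooth test functions.

\begin{lemma}\label{lem:smooth}
In the setting of Theorem \ref{thm:multi}, let $g\in C^2(\mathbb{R}^p)$ have second partial derivatives that are bounded by $L_1$ and are $L_2$-Lipschitz in each coordinate. Then
\[
\big|\E[\mathbf{S}\cdot\nabla g(\mathbf{S})-\mathrm{tr}(\Sigma D^2g(\mathbf{S}))]\big|\le\max\{7L_2,\,2L_1+3L_2\}\,\Lambda.
\]
\end{lemma}

\begin{proof}
Write $g_i$ for the derivative of $g$ along $\mathbf{e}_i$, and $g_{ij}$ for that of $g_i$ along $\mathbf{e}_j$. For $x\in\mathcal{B}$ put $\mathbf{s}=\sum_kx_k\mathbf{e}_k$ and $\mathbf{s}_{ij}=\sum_{k\in J_{ij}}x_k\mathbf{e}_k$, and let $\mathbf{S}_{ij}$ be the value of $\mathbf{s}_{ij}$ at $x=\bsxi$. By \eqref{Jfacts}, $|g_{ij}(\mathbf{s})-g_{ij}(\mathbf{s}_{ij})|\le2L_2\rho_{ij}$. Define
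\[
G_i(x)=g_i(\mathbf{s})-\sum_{j:\rho_{ij}\le1}x_jg_{ij}(\mathbf{s}_{ij}),\qquad
\tau_{ij}=\begin{cases}2L_2\rho_{ij}&\rho_{ij}\le1,\\ L_1&\rho_{ij}>1.\end{cases}
\]
The expectation to be bounded is $\sum_i\E[\xi_ig_i(\mathbf{S})]-\sum_{i,j}\sigma_{ij}\E g_{ij}(\mathbf{S})$. It equals $E_1+E_2+E_3$, where
\begin{gather*}
E_1=\sum_i\Cov(\xi_i,G_i(\bsxi)),\qquad E_2=\sum_{i,j:\rho_{ij}\le1}\Cov(\xi_i\xi_j,g_{ij}(\mathbf{S}_{ij})),\\
E_3=\sum_{i,j:\rho_{ij}\le1}\sigma_{ij}\E[g_{ij}(\mathbf{S}_{ij})-g_{ij}(\mathbf{S})]-\sum_{i,j:\rho_{ij}>1}\sigma_{ij}\E g_{ij}(\mathbf{S}).
\end{gather*}
Since $k\in J_{ij}$ forces $\rho_{ij}<\rho_{ik}$, condition \eqref{adm} yields
\begin{equation}\label{count}
\sum_{j:\rho_{ij}\le1,\,k\in J_{ij}}b_j\le1\wedge\rho_{ik}.
\end{equation}

Consider $G_i$ as a function of $x_k$. The term $g_i(\mathbf{s})$, together with the term $j=k$ if it is present, has derivative $g_{ik}(\mathbf{s})-\mathbf{1}(\rho_{ik}\le1)g_{ik}(\mathbf{s}_{ik})$, which is at most $\tau_{ik}$ in absolute value. Any other term depends on $x_k$ only if $k\in J_{ij}$, and is then $b_jL_2$-Lipschitz. Lemma \ref{lem:cov} and \eqref{count} give $|E_1|\le\sum_{i,k}\sigma_{ik}\tau_{ik}+L_2\Lambda$.

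By Lemma \ref{lem:cov}, symmetry in $i$ and $j$, and \eqref{count},
\[
|E_2|\le L_2\sum_{i,j:\rho_{ij}\le1}\ \sum_{k\in J_{ij}}(b_j\sigma_{ik}+b_i\sigma_{jk})\le2L_2\Lambda.
\]
Lastly $|E_3|\le\sum_{i,j}\sigma_{ij}\tau_{ij}$. The total is at most $\sum_{i,j}\sigma_{ij}\big(2\tau_{ij}+3L_2(1\wedge\rho_{ij})\big)$, which proves the claim.
\end{proof}

We turn to the Kolmogorov metric, in the setting of Theorem \ref{thm:main}. The zero bias transform \cite{GR97} of $W$ is the law of a variable $W^*$ with density $s\mapsto\E[W\mathbf{1}(W>s)]$. It satisfies $\E[Wf(W)]=\E f'(W^*)$ for Lipschitz $f$, and $-W^*$ has the zero bias law of $-W$. Its density is at most $\E|W|/2\le1/2$.

Let $\mathcal{E}$ be a standard exponential variable and let $\phi$ be the distribution function of $8+6\mathcal{E}$, so that $\phi(u)=1-e^{(8-u)/6}$ for $u\ge8$ and $\phi(u)=0$ otherwise. Fix $z\in\mathbb{R}$. For $x\in\mathcal{B}$ put $w=\sum_kx_k$, and define
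\[
u_{ij}(x)=\frac1{\rho_{ij}}\Big(\sum_{k\in J_{ij}}x_k-z\Big)\quad\mbox{and}\quad F_i(x)=\sum_{j:\rho_{ij}<\infty}(x_j+2b_j)\,\phi(u_{ij}(x)).
\]
By \eqref{Jfacts},
\begin{equation}\label{uij}
\Big|u_{ij}(x)-\frac{w-z}{\rho_{ij}}\Big|\le2.
\end{equation}
The following lemma is deterministic.

\begin{lemma}\label{lem:mono}
For each $i$, the function $(w-z)_+-F_i(x)$ is coordinatewise nondecreasing on $\mathcal{B}$.
\end{lemma}

\begin{proof}
Fix $k$ and write $t=w-z$ and $s=\rho_{ik}$. As a function of $x_k$, the expression is continuous, and it is continuously differentiable outside a finite set. Outside that set, as $k\notin J_{ik}$,
\begin{equation}\label{dF}
\frac{\partial F_i}{\partial x_k}=\phi(u_{ik})+\sum_{j:\rho_{ij}<\infty,\,k\in J_{ij}}\frac{x_j+2b_j}{\rho_{ij}}\,\phi'(u_{ij}),
\end{equation}
where the first term is absent if $s=\infty$. We must show that \eqref{dF} is at most $\mathbf{1}(t>0)$. By \eqref{uij}, both $\phi(u_{ij})$ and $\phi'(u_{ij})$ vanish unless $\rho_{ij}\le t/6$. This settles the case $t\le0$.

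Suppose $t>0$ and put $a=s\wedge(t/6)$. If $s\le t/6$, the first term of \eqref{dF} is at most $\phi(t/s+2)=1-e^{1-t/(6s)}$, and otherwise it is zero. In both cases it is at most $1-e^{1-t/(6a)}$.

Only indices $j$ with $r:=\rho_{ij}\le a$ contribute to the sum, because $k\in J_{ij}$ implies $r<s$. For these, \eqref{uij} and the fact that $r^{-1}e^{-t/(6r)}$ increases on $(0,t/6]$ give
\[
\frac{\phi'(u_{ij})}{r}\le\frac{e^{5/3}}{6r}e^{-t/(6r)}\le\frac{e^{5/3}}{6a}e^{-t/(6a)}.
\]
The factors $x_j+2b_j$ lie in $[0,3b_j]$, so by \eqref{adm} they total at most $3a$ over these indices. The sum in \eqref{dF} is therefore at most $\frac12e^{2/3}e^{1-t/(6a)}$. As $e^{2/3}<2$, the two parts of \eqref{dF} add up to at most one.
\end{proof}

The numbers $\sigma_{ij}$ are nonnegative and sum to one. Let $(I,I')$ equal $(i,j)$ with probability $\sigma_{ij}$, take $(I,I')$, $\mathcal{E}$ and $W$ independent, and set
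\[
T=\rho_{II'}(10+6\mathcal{E})\in(0,\infty].
\]

\begin{lemma}\label{lem:sandwich}
For all $z\in\mathbb{R}$,
\[
P(W^*>z)\ge P(W-T>z)\quad\mbox{and}\quad P(W^*<z)\ge P(W+T<z).
\]
\end{lemma}

\begin{proof}
Write $\phi_{ij}=\phi(u_{ij}(\bsxi))$. This is a nondecreasing function of $\bsxi$, and $\phi_{ij}=\phi_{ji}$. Sums over $i,j$ below are restricted to $\rho_{ij}<\infty$. By Lemma \ref{lem:mono} and association,
\[
P(W^*>z)=\E[W(W-z)_+]=\sum_i\Cov(\xi_i,(W-z)_+)\ge\sum_i\Cov(\xi_i,F_i(\bsxi)).
\]
As $\E\xi_i=0$, the last expression equals
\begin{align*}
\sum_{i,j}\Big(\E[\xi_i\xi_j\phi_{ij}]+2b_j\Cov(\xi_i,\phi_{ij})\Big)
&=\sum_{i,j}\Big(\sigma_{ij}\E\phi_{ij}+\Cov(\xi_i\xi_j+b_j\xi_i+b_i\xi_j,\phi_{ij})\Big)\\
&=\sum_{i,j}\sigma_{ij}\E\phi_{ij}+\sum_{i,j}\Cov\big((\xi_i+b_i)(\xi_j+b_j),\phi_{ij}\big),
\end{align*}
where in the first step we exchanged $i$ and $j$ in half of the second term. The product $(x_i+b_i)(x_j+b_j)$ is nondecreasing on $\mathcal{B}$, so the final sum is nonnegative. Hence, by \eqref{uij},
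\[
P(W^*>z)\ge\sum_{i,j}\sigma_{ij}\,\E\phi\Big(\frac{W-z}{\rho_{ij}}-2\Big)=\sum_{i,j}\sigma_{ij}P\big(W-\rho_{ij}(10+6\mathcal{E})>z\big)=P(W-T>z).
\]
The second inequality is the first one applied to $-\bsxi$ and $-z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The distance $d_1(W,Z)$ is the supremum of $|\E h(W)-\E h(Z)|$ over $1$-Lipschitz $h$. For such $h$, the bounded solution of $f'(w)-wf(w)=h(w)-\E h(Z)$ has $|f'|\le\sqrt{2/\pi}$, and $f'$ is $2$-Lipschitz \cite[Lemma 2.4]{CGS11}. Lemma \ref{lem:smooth} with $p=1$ and $g'=f$ gives $d_1(W,Z)\le14\Lambda$.

For the Kolmogorov bound, put $\Delta=d_K(W,W^*)$ and $\epsilon=\E[1\wedge(T/2)]>0$. By Jensen's inequality, $\epsilon\le\sum_{i,j}\sigma_{ij}(1\wedge8\rho_{ij})\le8\Lambda$. We show that $\Delta\le8\epsilon$ by a smoothing argument of Esseen's type. We may assume $\epsilon<1/8$, and then $q:=P(T>8\epsilon)\le1/4$ by Markov's inequality.

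Let $H(y)=P(W>y)$ and $H^*(y)=P(W^*>y)$, both equal to zero at $y=\infty$, and recall that $H^*$ is $\frac12$-Lipschitz. Fix $y\in\mathbb{R}$, and put $D=H(y)-H^*(y)$ and $z=y-8\epsilon$. Then
\begin{align*}
H(z+T)&\ge H(y)\ge H^*(z)-4\epsilon+D&&\mbox{if }T\le8\epsilon,\\
H(z+T)&\ge H^*(z+T)-\Delta\ge H^*(z)-\big(1\wedge(T/2)\big)-\Delta&&\mbox{if }T>8\epsilon.
\end{align*}
Lemma \ref{lem:sandwich} says that $H^*(z)\ge\E H(z+T)$. Taking expectations above gives $(1-q)(D-4\epsilon)\le\epsilon+q\Delta$, and so
\[
D\le\tfrac{16}3\epsilon+\tfrac13\Delta.
\]
Applying this to $-\bsxi$ gives the same bound for $P(W<y)-P(W^*<y)$, and hence, on taking limits from the right, for $-D$. Taking the supremum over $y$, we get $\Delta\le8\epsilon\le64\Lambda$.

Finally, for $z\in\mathbb{R}$ let $f_z$ be the bounded solution of $f'(w)-wf(w)=\mathbf{1}(w\le z)-\Phi(z)$. It is Lipschitz, and $k(w)=wf_z(w)$ is increasing with $\sup k-\inf k\le1$ \cite[Lemma 2.3]{CGS11}. The zero bias identity gives
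\[
\E k(W)=\E f_z'(W^*)=\E k(W^*)+P(W^*\le z)-\Phi(z).
\]
Integration by parts shows that $|\E k(W)-\E k(W^*)|\le\Delta$. Therefore $d_K(W^*,Z)\le\Delta$, and $d_K(W,Z)\le2\Delta\le128\Lambda$.
\end{proof}

Theorem \ref{thm:unb} follows by cutting each variable into bounded layers, which are again positively associated.

\begin{proof}[Proof of Theorem \ref{thm:unb}]
We may assume $\Lambda_2<\infty$. For $l\in\mathbb{Z}$ let $a_l=2^l$, and let $t_l(x)$ be the truncation of $x$ to $[-2a_l,2a_l]$ minus its truncation to $[-a_l,a_l]$. The function $t_l$ is nondecreasing, is bounded by $a_l$ in absolute value, and vanishes on $[-a_l,a_l]$. Fix $L\ge1$. The variables
\[
\xi_{i,l}=t_l(\xi_i)-\E t_l(\xi_i),\qquad i\in[m],\ |l|\le L,
\]
are positively associated, have mean zero and are bounded by $b_{i,l}=2a_l$. Their sum $W_L$ tends to $W$ in $L^2$ as $L\to\infty$. Since $x-\sum_{|l|\le L}t_l(x)$ is also nondecreasing, association gives
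\begin{equation}\label{layers}
\sum_{l,l'}\Cov(\xi_{i,l},\xi_{j,l'})\le\sigma_{ij}.
\end{equation}

Define the symmetric array
\[
\rho_{(i,l),(j,l')}=4\max\{n_{ij}M_{n_{ij}},\ a_l\nu(a_l),\ a_{l'}\nu(a_{l'})\}.
\]
It is positive, since $M_{n_{ij}}=0$ implies $\nu(a_l)\ge1$. To check \eqref{adm}, fix $(i,l)$ and $r$, and suppose that the set of $(j,l')$ with $\rho_{(i,l),(j,l')}\le r$ is nonempty. Let $k$ and $a$ be the largest values of $n_{ij}$ and $a_{l'}$ on this set. Then $4kM_k\le r$ and $4a\nu(a)\le r$, and the sum of $b_{j,l'}$ over the set is at most $4ka$. Either $a\le M_k$, or else $a>M_k$ and so $k\le\nu(a)$. In both cases $4ka\le r$.

Let $\Lambda^{(L)}$ be the sum in \eqref{Lambda} for these variables. If $a_l$ and $a_{l'}$ are both at most $M_{n_{ij}}$, then $\nu(a_l)$ and $\nu(a_{l'})$ are less than $n_{ij}$, and the array equals $4n_{ij}M_{n_{ij}}$. By \eqref{layers}, such terms contribute at most $4\Lambda_1$.

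By symmetry, the remaining terms contribute at most twice as much as those with $l'\le l$ and $a_l>M_{n_{ij}}$. For these $n_{ij}\le\nu(a_l)$, and the array equals $4a_l\nu(a_l)$. Given $i$ and $l$ there are at most $\nu(a_l)$ such $j$, and for each of them
\[
\sum_{l'\le l}\Cov(\xi_{i,l},\xi_{j,l'})=\E\Big[\xi_{i,l}\sum_{l'\le l}t_{l'}(\xi_j)\Big]\le2a_l\,\E|\xi_{i,l}|\le4a_l^2P(|\xi_i|>a_l).
\]
Since $\nu$ is nondecreasing and $\sum_{l:a_l<x}a_l^2\le\frac43x^2$, we conclude that
\[
\Lambda^{(L)}\le4\Lambda_1+32\sum_{i,l}a_l^2P(|\xi_i|>a_l)\,\nu(a_l)\big(1\wedge a_l\nu(a_l)\big)\le4\Lambda_1+43\Lambda_2.
\]

Let $s_L^2=\Var(W_L)$, which is at most one and tends to one. Dividing the variables, their bounds and the array by $s_L$ preserves admissibility, so Theorem \ref{thm:main} gives $\D(W_L/s_L)\le128s_L^{-3}(4\Lambda_1+43\Lambda_2)$. Both distances to $Z$ are lower semicontinuous under convergence in distribution, and the result follows on letting $L\to\infty$.
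\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi}]
The function
\[
g(\mathbf{s})=-\int_0^\infty\E\Big[h\big(e^{-u}\mathbf{s}+\sqrt{1-e^{-2u}}\,\Sigma^{1/2}\mathbf{Z}\big)-h(\Sigma^{1/2}\mathbf{Z})\Big]du
\]
solves $\mathrm{tr}(\Sigma D^2g(\mathbf{s}))-\mathbf{s}\cdot\nabla g(\mathbf{s})=h(\mathbf{s})-\E h(\Sigma^{1/2}\mathbf{Z})$, whether or not $\Sigma$ is singular; see \cite{Bar90,Mec09}. Differentiating under the integral bounds its partial derivatives of order $k\in\{2,3\}$ by $\int_0^\infty e^{-ku}du=1/k$. Apply Lemma \ref{lem:smooth} with $L_1=1/2$ and $L_2=1/3$.
\end{proof}

\end{document}
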